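\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\P{\mathcal{P}}
\def\F{\mathcal{F}}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\e{\varepsilon}
\def\vphi{\varphi}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[The mean-field limit by tensorization]{A short proof of the mean-field limit for $\lambda$-convex potentials by tensorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the mean-field limit theorem of Carrillo, Delgadino and Pavliotis for diffusions with $\lambda$-convex confining and interaction potentials. We show that tensor powers of the McKean-Vlasov flow satisfy the Evolutionary Variational Inequality (EVI) of the $N$-particle system, up to an error that vanishes as $N\to\infty$. This comes from a single weak limit in $L^2$ of components of Brenier maps, and the theorem follows by adding two EVIs. The argument needs no empirical measures, and no compactness, $\Gamma$-limit or gradient flow in the space of measures on measures. It also removes the doubling condition and the bound on the initial energy.
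\end{abstract}

\maketitle

\section{Introduction}
This note concerns the limit $N\to\infty$ of the weakly interacting diffusions
\begin{equation}\label{eq:sde}
dX^i_t=-\nabla V(X^i_t)\,dt-\frac1N\sum_{j\ne i}\nabla H(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad i=1,\dots,N.
\end{equation}
The particles are driven by independent Brownian motions and reflected at the boundary of a convex set $\Omega\subset\R^d$ with nonempty interior, possibly $\R^d$ itself. The potentials are bounded below and $\lambda$-convex, meaning that they become convex after subtracting $\frac\lambda2|x|^2$. They need not be differentiable, and they may grow arbitrarily fast.

For Lipschitz forces it is classical \cite{Szn} that the limit is governed by the McKean-Vlasov equation
\begin{equation}\label{eq:mv}
\partial_t\rho=\Delta\rho+\nabla\cdot\big(\rho\,(\nabla V+\nabla H*\rho)\big),
\end{equation}
with no flux through $\partial\Omega$. Carrillo, Delgadino and Pavliotis \cite{CDP} treated $\lambda$-convex potentials, understanding both evolutions as gradient flows for the $2$-Wasserstein distance $d_2$. We adopt their setting. Let $\Ent(\mu)=\int\mu\log\mu\,dx$ if $\mu$ has a density, and $\Ent(\mu)=+\infty$ otherwise. The law $\mu^N(t)$ of \eqref{eq:sde} is the gradient flow of
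$$
\F^N[\mu]=\Ent(\mu)+\int W^N\,d\mu,\qquad W^N(x)=\sum_{i=1}^NV(x_i)+\frac1{2N}\sum_{i\ne j}H(x_i-x_j),
$$
and the semigroup $S_t$ of \eqref{eq:mv} is the gradient flow of
$$
\F^{MF}[\rho]=\Ent(\rho)+\int w\,d\rho^{\otimes2},\qquad w(x,y)=\tfrac12\big(V(x)+V(y)+H(x-y)\big).
$$

Our plan is to compare $\mu^N(t)$ directly with mixtures of tensor powers $(S_t\rho)^{\otimes N}$. The EVI of the particle system can be tested with such a mixture. The EVI of $S_t$ cannot be tested with $\mu^N(t)$, which lives on the wrong space, so we build a one-particle substitute for it. We transport $\rho^{\otimes N}$ optimally onto $\mu^N$ and take the weak limit in $L^2$ of the first component of the map. The law $\sigma$ of this limit is the substitute. Some norm may be lost in the limit, but the loss cancels exactly from the EVI. When the two EVIs are added, the energy of the particles cancels as well, and Gronwall's argument applies.

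As in \cite{CDP}, the symbol $\P$ denotes probability measures with finite second moment, and $\P_{sym}(\Omega^N)$ consists of those that are invariant under permutations of the $N$ variables. In particular, $X\in\P(\P(\Omega))$ satisfies $\iint|x|^2\,d\rho(x)\,dX(\rho)<\infty$.

\begin{definition}[\cite{HM,CDP}]\label{def:conv}
A sequence $\mu^N\in\P_{sym}(\Omega^N)$ converges to $X\in\P(\P(\Omega))$, written $\mu^N\to X$, if
$$
\lim_{N\to\infty}\frac1Nd_2^2\Big(\mu^N,\int\rho^{\otimes N}\,dX(\rho)\Big)=0.
$$
\end{definition}

\begin{theorem}\label{thm:main}
Let $\lambda\in\R$, and let $V:\Omega\to\R$ and $H:\R^d\to\R$ be bounded below and $\lambda$-convex, with $H$ even. Suppose that $\mu^N_0\in\P_{sym}(\Omega^N)$ and $\mu_0^N\to X_0\in\P(\P(\Omega))$. Let $\mu^N(t)$ be the gradient flow of $\F^N$ starting from $\mu^N_0$. Then, for every $T>0$,
$$
\lim_{N\to\infty}\sup_{t\in[0,T]}\frac1Nd_2^2\big(\mu^N(t),X^N(t)\big)=0,\qquad\text{where}\quad X^N(t)=\int(S_t\rho)^{\otimes N}\,dX_0(\rho).
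$$
In particular, if $X_0=\delta_{\rho_0}$, then chaos propagates: uniformly in $t\in[0,T]$,
$$
\frac1Nd_2^2\big(\mu^N(t),(S_t\rho_0)^{\otimes N}\big)\to0\qquad\text{and}\qquad d_2^2\big(\mu^N_1(t),S_t\rho_0\big)\to0,
$$
where $\mu_1^N$ is the first marginal of $\mu^N$.
\end{theorem}

\begin{remark}\
\begin{itemize}
\item This is \cite[Theorem 1]{CDP} with two hypotheses removed: the bound $\sup_N\frac1N\F^N[\mu^N_0]<\infty$, and the doubling condition $H(x+y)\le C(1+H(x)+H(y))$.
\item In \cite{CDP} the doubling condition serves for the well-posedness of \eqref{eq:mv}, whose solution is then the gradient flow of $\F^{MF}$. The gradient flow exists without this condition, and it is all that we use.
\item Like the proof in \cite{CDP}, ours gives no rate in $N$.
\end{itemize}
\end{remark}

Let us compare the argument with earlier ones. The proof in \cite{CDP} lifts the problem to $\P(\P(\Omega))$ through empirical measures. It combines the Diaconis-Freedman estimate \cite{DF}, the isometry of Hauray and Mischler \cite{HM}, compactness of curves, the $\Gamma$-limit of the free energies \cite{MS,RR}, and uniqueness for a third gradient flow. We use none of these results. Earlier, Berman and \"Onnheim \cite{BO1,BO2} had obtained related theorems by passing to the limit in the minimizing movement scheme, also through empirical measures and the method of \cite{MS}. Like them, we let $N\to\infty$ at a fixed time step. The recent stability theory of Muratori and Savar\'e \cite{MuS} dispenses with compactness, but takes $\Gamma$-convergence as an input. Synchronous coupling \cite{Szn,Mal,ADRST} and differentiation of the Wasserstein distance \cite{Sal,DGPS} give rates. They rest on a bound for the variance of the empirical force, and hence on square integrability of $\nabla H$ along the flow, which is not assumed here.

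Several of our ingredients have precedents. Salem \cite{Sal} works with the Brenier map from a tensor power to the law of the particles. Limits of Brenier maps between exchangeable measures, which act coordinate by coordinate, appear in the work of Kolesnikov and Zaev \cite{KZ}. Conditioning each component of a vector field on its own variable is the independent projection of Lacker \cite{Lac}. For the entropy alone, tensorization of the EVI was studied in \cite{AGS14}. Adding two EVIs is the usual proof of uniqueness \cite[Chapter 4]{AGS}, and the telescoping energy error is familiar from \cite{NSV}. What we believe to be new is Lemma~\ref{lem:key}, with its averaging over a grid, and its use in Proposition~\ref{prop:evi}.

Section~\ref{sec:prelim} lists the textbook results that we use. Section~\ref{sec:sym} constructs $\sigma$, Section~\ref{sec:tensor} deduces the EVI for tensor powers, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

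\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and standard facts}
We write $M(\mu)=\int|x|^2\,d\mu$, and $D_N=\frac1Nd_2^2$ on $\P(\R^{dN})$. Tensorizing a coupling gives $D_N(\rho^{\otimes N},\eta^{\otimes N})\le d_2^2(\rho,\eta)$. Since $d_2^2$ is jointly convex under mixtures, random measures $\rho$ and $\eta$ satisfy
\begin{equation}\label{eq:mix}
D_N\big(\E\,\rho^{\otimes N},\E\,\eta^{\otimes N}\big)\le\E\,d_2^2(\rho,\eta).
\end{equation}

\emph{Brenier's theorem} \cite[Theorem 2.12]{Vil} states that if $\nu,\mu\in\P(\R^m)$ and $\nu$ has a density, then the optimal coupling is unique and is induced by the gradient of a convex function. Conversely, every such gradient in $L^2(\nu)$ is optimal. By uniqueness, if $\nu$ and $\mu$ are symmetric, the Brenier map commutes $\nu$-a.e.\ with permutations of the variables.

The \emph{Hewitt-Savage zero-one law} \cite{HS} states that a function of an i.i.d.\ sequence which is a.s.\ invariant under each finite permutation is a.s.\ constant.

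The \emph{entropy} on $\P(\R^m)$ has the following properties, see \cite[Sections 9.3 and 9.4]{AGS}.
\begin{itemize}
\item[(E1)] It is $d_2$-lower semicontinuous and convex under mixtures, and $\Ent\ge-\pi M$.
\item[(E2)] The entropy of a measure on a product space is at least the sum of the entropies of its marginals, with equality for product measures.
\item[(E3)] If $\nu$ has a density and $R_1,\dots,R_k\in L^2(\nu)$ are gradients of convex functions, then their average $R$ satisfies $\Ent(R_\#\nu)\le\frac1k\sum_{l=1}^k\Ent\big((R_l)_\#\nu\big)$.
\end{itemize}
The inequalities in (E1) and (E2) say that the relative entropy with respect to $e^{-\pi|x|^2}$, or to the product of the marginals, is nonnegative. Property (E3) is convexity along generalized geodesics \cite[Proposition 9.3.9]{AGS}, extended from two maps to $k$ maps by induction.

\subsection{The two gradient flows}
The flows in Theorem~\ref{thm:main} are defined by the following result.

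\begin{theorem}[{\cite[Theorems 4.0.4 and 11.2.1]{AGS}}]\label{thm:AGS}
Let $\kappa>0$. Let $\Phi:\P(\R^m)\to(-\infty,+\infty]$ be lower semicontinuous and $(-\kappa)$-convex along generalized geodesics, with $\Phi\ge-\pi M$. Every point in the closure of $\{\Phi<\infty\}$ is the initial value of a unique gradient flow $u\in C([0,\infty);\P(\R^m))$. The function $\Phi[u(t)]$ is nonincreasing, and finite for $t>0$. Two flows satisfy $d_2(u(t),\tilde u(t))\le e^{\kappa t}d_2(u(0),\tilde u(0))$. For all $t\ge0$, $h>0$ and $\nu\in\P(\R^m)$,
\begin{equation}\label{eq:evi}
q\,d_2^2(u(t+h),\nu)-d_2^2(u(t),\nu)\le c\,\big(\Phi[\nu]-\Phi[u(t+h)]\big),
\end{equation}
where
\begin{equation}\label{eq:qc}
q=e^{-\kappa h}\ge1-\kappa h,\qquad c=\tfrac2\kappa(1-q)\le2h.
\end{equation}
\end{theorem}

Here \eqref{eq:evi} is the differential EVI of \cite{AGS}, integrated over $[t,t+h]$ using the monotonicity of the energy. If we insert $-\Phi[u]\le\pi M(u)\le2\pi M(\nu)+2\pi d_2^2(u,\nu)$ in \eqref{eq:evi}, and note that $q-2\pi c\ge\frac12$ for $h\le h_0:=(2\kappa+8\pi)^{-1}$, we get the rough bound
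\begin{equation}\label{eq:rough}
d_2^2(u(t+h),\nu)\le2d_2^2(u(t),\nu)+4h\big(\Phi[\nu]+2\pi M(\nu)\big)\qquad\text{for }0<h\le h_0.
\end{equation}

We check that Theorem~\ref{thm:AGS} applies to $\F^N$ and $\F^{MF}$ with the same $\kappa$. Adding constants and decreasing $\lambda$, we may assume that $V,H\ge0$ and $\lambda<0$, and we set $\kappa=3|\lambda|$. We extend $V$ by $+\infty$ outside $\Omega$ and take its lower semicontinuous envelope. The envelope differs from $V$ only on the null set $\partial\Omega$, so the energies are unchanged, and we can work on the whole space. Both energies are then lower semicontinuous and at least $-\pi M$. Since $\sum_{i\ne j}|x_i-x_j|^2\le2N|x|^2$ and $|x-y|^2\le2|x|^2+2|y|^2$,
\begin{equation}\label{eq:convex}
W^N(x)+\tfrac\kappa2|x|^2\qquad\text{and}\qquad w(x,y)+\tfrac\kappa4\big(|x|^2+|y|^2\big)\qquad\text{are convex.}
\end{equation}
Integrating these convexity inequalities and adding the entropy, we see that both energies are $(-\kappa)$-convex along generalized geodesics. Bounded densities with compact support in the interior have finite energy, and they are dense in $\P(\Omega^N)$ and $\P(\Omega)$. So the flows exist for all our initial data. By uniqueness, $\mu^N(t)$ is symmetric.

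\section{Exploiting Symmetry}\label{sec:sym}
In this section we replace a sequence of symmetric $N$-particle measures by a one-particle measure $\sigma$ and a number $\delta$, which records the loss of norm in a weak limit.

\begin{lemma}\label{lem:key}
Let $\rho\in\P(\R^d)$ have a density. Let $\mu^N\in\P_{sym}(\R^{dN})$ be given for infinitely many $N$, with $\sup_N\frac1NM(\mu^N)<\infty$. Then there are $\sigma\in\P(\R^d)$, $\delta\in[0,\infty)$ and a subsequence along which
\begin{align}
\liminf_{N\to\infty}D_N(\rho^{\otimes N},\mu^N)&\ge d_2^2(\rho,\sigma)+\delta,\label{eq:key1}\\
\limsup_{N\to\infty}D_N(\eta^{\otimes N},\mu^N)&\le d_2^2(\eta,\sigma)+\delta\qquad\text{for every }\eta\in\P(\R^d),\label{eq:key2}\\
\liminf_{N\to\infty}\tfrac1N\F^N[\mu^N]&\ge\F^{MF}[\sigma]-\tfrac\kappa2\delta.\label{eq:key3}
\end{align}
\end{lemma}

\begin{proof}
\textit{Step 1. The weak limit.} Let $Y_1,Y_2,\dots$ be the coordinates on the probability space $((\R^d)^\N,\rho^{\otimes\N})$. Let $\nabla\vphi_N$ be the Brenier map from $\rho^{\otimes N}$ to $\mu^N$, and set
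$$
(\xi^N_1,\dots,\xi^N_N)=\nabla\vphi_N(Y_1,\dots,Y_N).
$$
Permuting $Y_1,\dots,Y_N$ permutes the $\xi_i^N$ in the same way. Since $\E|\xi_1^N|^2=\frac1NM(\mu^N)$ is bounded, along a subsequence $\xi^N_1\rightharpoonup\xi_1$ weakly in $L^2$. Each finite permutation of $Y_2,Y_3,\dots$ acts as a linear isometry of $L^2$ and fixes $\xi^N_1$ for large $N$, so it fixes $\xi_1$. The zero-one law, applied for almost every fixed value of $Y_1$, gives $\xi_1=\tau(Y_1)$ for some $\tau\in L^2(\rho;\R^d)$. Exchanging $Y_1$ and $Y_2$, we also have $\xi^N_2\rightharpoonup\xi_2:=\tau(Y_2)$. Along a further subsequence we may define
$$
\sigma=\tau_\#\rho,\qquad\delta=\lim_{N\to\infty}\E|\xi_1^N-\xi_1|^2,\qquad L=\lim_{N\to\infty}\tfrac1N\Ent(\mu^N)\in(-\infty,+\infty].
$$

\medskip
\textit{Step 2. The distances.} Let $Z$ be square integrable, possibly on an extension of the probability space. Expanding the square and using weak convergence, we find
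\begin{equation}\label{eq:pyth}
\lim_{N\to\infty}\E|\xi_1^N-Z|^2=\E|\xi_1-Z|^2+\delta.
\end{equation}
By optimality and symmetry, $D_N(\rho^{\otimes N},\mu^N)=\E|\xi_1^N-Y_1|^2$. So $Z=Y_1$ gives \eqref{eq:key1}. Given $\eta$, choose $Z_1,Z_2,\dots$ so that the pairs $(Y_i,Z_i)$ are i.i.d.\ and $(\tau(Y_i),Z_i)$ is an optimal coupling of $\sigma$ and $\eta$. By symmetry, $D_N(\eta^{\otimes N},\mu^N)\le\E|\xi_1^N-Z_1|^2$. So $Z=Z_1$ gives \eqref{eq:key2}.

\medskip
\textit{Step 3. The potentials.} On $L^2\times L^2$, the functional
$$
(\zeta_1,\zeta_2)\mapsto\E\Big[w(\zeta_1,\zeta_2)+\tfrac\kappa4|\zeta_1-\xi_1|^2+\tfrac\kappa4|\zeta_2-\xi_2|^2\Big]
$$
is convex by \eqref{eq:convex} and lower semicontinuous by Fatou's lemma. Hence it is weakly lower semicontinuous. By symmetry and $V\ge0$, we have $\frac1N\int W^Nd\mu^N\ge(1-\frac1N)\,\E\,w(\xi_1^N,\xi_2^N)$. Since $\xi_1$ and $\xi_2$ are independent with law $\sigma$,
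$$
\liminf_{N\to\infty}\frac1N\int W^N\,d\mu^N+\frac\kappa2\delta\ge\E\,w(\xi_1,\xi_2)=\int w\,d\sigma^{\otimes2}.
$$
To obtain \eqref{eq:key3}, it remains to show that $\Ent(\sigma)\le L$.

\medskip
\textit{Step 4. The entropy.} We turn weak convergence into strong convergence by averaging, as in the Banach-Saks theorem. The variables $z^N=\E[\xi_1^N-\xi_1\,|\,Y_1]$ converge weakly to $0$. Given $k\in\N$, we can therefore choose successively $k\le N_1<\dots<N_k$ in our subsequence with $\E[z^{N_l}\cdot z^{N_m}]\le1/k$ for $l\ne m$.

Consider the grid $G=\{1,\dots,N_1\}\times\dots\times\{1,\dots,N_k\}$. Let $R_l:(\R^d)^G\to(\R^d)^G$ apply $\nabla\vphi_{N_l}$ separately on each line of $G$ parallel to the $l$-th axis. It is the gradient of a convex function, namely the sum of $\vphi_{N_l}$ over these lines. It pushes $\rho^{\otimes G}$ to a product of $|G|/N_l$ copies of $\mu^{N_l}$. By (E3) and (E2), the average $R=\frac1k\sum_lR_l$ satisfies
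\begin{equation}\label{eq:grid}
\frac1{|G|}\Ent\big(R_\#\rho^{\otimes G}\big)\le\frac1k\sum_{l=1}^k\frac1{N_l}\Ent(\mu^{N_l}).
\end{equation}
Let $U$ have law $\rho^{\otimes G}$, and fix $g\in G$. Any two of the $k$ lines through $g$ meet only at $g$. Hence $R_1(U)_g,\dots,R_k(U)_g$ are conditionally independent given $U_g$. By symmetry, $(U_g,R_l(U)_g)$ has the law of $(Y_1,\xi_1^{N_l})$. It follows that the law $\sigma_k$ of $R(U)_g$ does not depend on $g$, and that
\begin{align*}
d_2^2(\sigma_k,\sigma)\le\E|R(U)_g-\tau(U_g)|^2&=\frac1{k^2}\sum_{l}\E|\xi_1^{N_l}-\xi_1|^2+\frac1{k^2}\sum_{l\ne m}\E[z^{N_l}\cdot z^{N_m}]\\
&\le\frac1k\Big(\sup_N\E|\xi^N_1-\xi_1|^2+1\Big).
\end{align*}
By (E2), the left-hand side of \eqref{eq:grid} is at least $\Ent(\sigma_k)$. The right-hand side tends to $L$ as $k\to\infty$, because every $N_l\ge k$. Lower semicontinuity gives $\Ent(\sigma)\le L$.
\end{proof}

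\section{Tensorization of the EVI}\label{sec:tensor}
Let $\rho_1,\dots,\rho_K\in\P(\Omega)$ have finite energy, and let $\alpha_1,\dots,\alpha_K>0$ have sum $1$. We set
\begin{equation}\label{eq:nu}
\nu^N(t)=\sum_{j=1}^K\alpha_j\,(S_t\rho_j)^{\otimes N},\qquad f(t)=\sum_{j=1}^K\alpha_j\,\F^{MF}[S_t\rho_j].
\end{equation}
The function $f$ is finite and nonincreasing. By (E1), (E2) and $H\ge0$,
\begin{equation}\label{eq:upper}
\tfrac1N\F^N[\nu^N(t)]\le f(t).
\end{equation}
The aim of this section is to show that $\nu^N$ almost satisfies the EVI of the particle system.

\begin{proposition}\label{prop:evi}
Fix $t\ge0$ and $h>0$, and let $q,c$ be as in \eqref{eq:qc}. Let $\mu^N\in\P_{sym}(\R^{dN})$ satisfy $\F^N[\mu^N]<\infty$ for each $N$, and $\sup_N\frac1NM(\mu^N)<\infty$. Then
\begin{equation}\label{eq:tensor}
\limsup_{N\to\infty}\Big\{q\,D_N(\nu^N(t+h),\mu^N)-D_N(\nu^N(t),\mu^N)-c\,\Big(\tfrac1N\F^N[\mu^N]-f(t+h)\Big)\Big\}\le0.
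\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. The case $K=1$.} Pass to a subsequence along which the upper limit is a limit, and apply Lemma~\ref{lem:key} with $\rho=S_t\rho_1$ and $\eta=S_{t+h}\rho_1$. The left-hand side of \eqref{eq:tensor} is at most
$$
\Big\{q\,d_2^2(\eta,\sigma)-d_2^2(\rho,\sigma)-c\,\big(\F^{MF}[\sigma]-\F^{MF}[\eta]\big)\Big\}+\Big(q-1+\frac{c\kappa}2\Big)\delta.
$$
The first term is nonpositive by \eqref{eq:evi} for $\F^{MF}$. The second is zero by \eqref{eq:qc}.

\medskip
\textit{Step 2. General $K$.} Let $\nabla\psi$ be the Brenier map from $\nu^N(t)$ to $\mu^N$, and let $\mu^{N,j}$ be the image of $(S_t\rho_j)^{\otimes N}$ under $\nabla\psi$. These measures are symmetric, and $\mu^N=\sum_j\alpha_j\mu^{N,j}$. In particular $\mu^{N,j}\le\mu^N/\alpha_j$. We have
\begin{align*}
D_N(\nu^N(t+h),\mu^N)&\le\textstyle\sum_j\alpha_j\,D_N\big((S_{t+h}\rho_j)^{\otimes N},\mu^{N,j}\big),\\
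D_N(\nu^N(t),\mu^N)&\ge\textstyle\sum_j\alpha_j\,D_N\big((S_{t}\rho_j)^{\otimes N},\mu^{N,j}\big),\\
\F^N[\mu^N]&\ge\textstyle\sum_j\alpha_j\,\F^N[\mu^{N,j}]+\sum_j\alpha_j\log\alpha_j.
\end{align*}
The first line is the convexity of $d_2^2$. The second holds because its left-hand side equals $\frac1N\int|\nabla\psi(x)-x|^2\,d\nu^N(t)$. The third follows by integrating $\log\mu^N\ge\log\mu^{N,j}+\log\alpha_j$ against $\alpha_j\mu^{N,j}$ and summing over $j$. Each sequence $(\mu^{N,j})_N$ thus satisfies the hypotheses of the proposition. We apply Step 1 to each of them and sum with weights $\alpha_j$. Since $\frac1N\sum_j\alpha_j\log\alpha_j\to0$, this gives \eqref{eq:tensor}.
\end{proof}

\section{EVI Comparison and Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1. Approximation of $X_0$.} Fix $\e>0$ and a dense sequence $(\rho_j)$ in $\P(\Omega)$ of distinct measures with finite energy. Let $p_K(\rho)$ be the first of $\rho_1,\dots,\rho_K$ at minimal distance from $\rho$. By dominated convergence, we can fix $K$ with $\int d_2^2(\rho,p_K(\rho))\,dX_0(\rho)\le\e$. Define $\nu^N$ and $f$ by \eqref{eq:nu} with $\alpha_j=X_0(\{p_K=\rho_j\})$, discarding zero weights. By \eqref{eq:mix} and the stability estimate in Theorem~\ref{thm:AGS},
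\begin{equation}\label{eq:approx}
D_N(X^N(t),\nu^N(t))\le\int d_2^2\big(S_t\rho,S_tp_K(\rho)\big)\,dX_0(\rho)\le e^{2\kappa t}\e.
\end{equation}
We set
$$
a_N(t)=D_N(\mu^N(t),\nu^N(t)),\qquad a(t)=\limsup_{N\to\infty}a_N(t).
$$
Since $\mu^N_0\to X_0$, the triangle inequality and \eqref{eq:approx} give $a(0)\le\e$.

\medskip
\textit{Step 2. A rough bound.} Let $C=4\max_j\sup_{t\le T}\big(\F^{MF}[S_t\rho_j]+2\pi M(S_t\rho_j)\big)\in[0,\infty)$. Take $t\in[0,T]$ and $s\in[0,h_0]$. From \eqref{eq:rough} for $\F^N$ and \eqref{eq:upper} we get
\begin{equation}\label{eq:short1}
D_N(\mu^N(t+s),\nu^N(t))\le2a_N(t)+Cs.
\end{equation}
From \eqref{eq:rough} for $\F^{MF}$ we get $d_2^2(S_{t+s}\rho_j,S_t\rho_j)\le Cs$, so that $D_N(\nu^N(t+s),\nu^N(t))\le Cs$ by \eqref{eq:mix}. Therefore
\begin{equation}\label{eq:short2}
a_N(t+s)\le4a_N(t)+4Cs.
\end{equation}
By iteration, $a_N(t)$ is bounded in $N$ for each $t\le T$, and hence so is $\frac1NM(\mu^N(t))$.

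\medskip
\textit{Step 3. Adding the two EVIs.} Let $h=T/n\le h_0$ with $n\in\N$, and let $t\in\{0,h,\dots,T-h\}$. Write $b_N=D_N(\mu^N(t+h),\nu^N(t))$ and $F_N=\frac1N\F^N[\mu^N(t+h)]$, which is finite. We test \eqref{eq:evi} for $\F^N$ with $\nu^N(t)$, using \eqref{eq:upper}, and we apply Proposition~\ref{prop:evi} to $\mu^N(t+h)$. As $N\to\infty$, this gives
\begin{align*}
q\,b_N-a_N(t)&\le c\,\big(f(t)-F_N\big),\\
q\,a_N(t+h)-b_N&\le c\,\big(F_N-f(t+h)\big)+o(1).
\end{align*}
In the sum, $F_N$ cancels, and $(1-q)b_N\le\kappa h\,(2a_N(t)+Ch)$ by \eqref{eq:short1}. We let $N\to\infty$ and use $c\le2h$ and $(1+2\kappa h)/q\le e^{3\kappa h}$ to obtain
$$
a(t+h)\le e^{3\kappa h}\Big[a(t)+\kappa Ch^2+2h\big(f(t)-f(t+h)\big)\Big].
$$
The differences of $f$ are nonnegative and telescope, so
$$
\max_{0\le m\le n}a(mh)\le e^{3\kappa T}\Big[\e+\kappa CTh+2h\big(f(0)-f(T)\big)\Big].
$$
By \eqref{eq:short2}, $\limsup_N\sup_{t\le T}a_N(t)\le4\max_m a(mh)+4Ch$. Letting $n\to\infty$, we find that this upper limit is at most $4e^{3\kappa T}\e$. Together with \eqref{eq:approx},
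$$
\limsup_{N\to\infty}\sup_{t\in[0,T]}D_N(\mu^N(t),X^N(t))\le10\,e^{3\kappa T}\e.
$$
As $\e$ is arbitrary, the main assertion follows.

If $X_0=\delta_{\rho_0}$, then $X^N(t)=(S_t\rho_0)^{\otimes N}$. Any coupling of $\mu^N(t)$ with this measure couples $\mu_1^N(t)$ with $S_t\rho_0$ in each of its $N$ coordinates. Hence $d_2^2(\mu^N_1(t),S_t\rho_0)\le D_N(\mu^N(t),X^N(t))$, which gives the last assertion.
\end{proof}

\end{document}
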